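\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dd}{\,\mathrm{d}}
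\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fix}{Fix}

\title[Low-lying zeros by counting fixed points]
{Low-lying zeros for definite quaternion algebras by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lesesvre proved that the low-lying zeros in the universal family of a totally
definite quaternion algebra, ordered by analytic conductor, have orthogonal
one-level density for test functions with Fourier support in $(-2/3,2/3)$. We
give a short proof which also extends the support to $(-1,1)$. The kernel of
the trace formula is summed over all levels and bounded pointwise, by counting
fixed points on projective lines. No orbital integral, volume of a centralizer
or bound towards the Ramanujan conjecture is needed.
\end{abstract}

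\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix a totally real number field $F$ of degree $d$, with adele ring $\A$, and a
totally definite quaternion algebra $B$ over $F$. Put $G=B^\times/F^\times$,
viewed as an algebraic group. The universal family $\cA(G)$ consists of the
irreducible automorphic representations of $G(\A)$ of infinite dimension. It
is ordered by the analytic conductor $c(\pi)$ of Iwaniec and Sarnak \cite{IS},
and we set
\[
\cA(Q)=\{\pi\in\cA(G): c(\pi)\leqslant Q\}.
\]
Let $\phi$ be an even Schwartz function such that
$\widehat\phi(y)=\int_\R\phi(x)e^{-2\pi i xy}\dd x$ has compact support, so
that $\phi$ is entire. The one-level density of $\pi$ is
\[
D(\pi,\phi)=\sum_{\gamma_\pi}\phi\left(\frac{\log c(\pi)}{2\pi}\,\gamma_\pi\right),
\]
where $\frac12+i\gamma_\pi$ runs over the nontrivial zeros of $L(s,\pi)$ with
multiplicity. The $\gamma_\pi$ are not assumed to be real.

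\begin{thm}\label{thm:main}
If $\widehat\phi$ has compact support in $(-1,1)$, then
\[
\lim_{Q\to\infty}\frac{1}{|\cA(Q)|}\sum_{\pi\in\cA(Q)}D(\pi,\phi)
=\widehat\phi(0)+\frac12\phi(0)=\int_\R\phi(x)W_{\mathrm O}(x)\dd x,
\]
where $W_{\mathrm O}=1+\frac12\delta_0$ is the orthogonal density.
\end{thm}

This contains the main theorem of \cite{Les21}, which is the same statement
for supports in $(-2/3,2/3)$. The larger range also lowers the constant in the
application given there from $2$ to $3/2$. Write $p_m(Q)$ for the proportion
of $\pi\in\cA(Q)$ such that $L(s,\pi)$ has order $m$ at $s=1/2$.

\begin{coro}\label{coro:vanishing}
If the functions $L(s,\pi)$, $\pi\in\cA(G)$, satisfy the Riemann hypothesis,
then
\[
\limsup_{Q\to\infty}\sum_{m\geqslant1}m\,p_m(Q)\leqslant\frac32 .
\]
\end{coro}

\subsection{Earlier work on one-level densities}

Katz and Sarnak \cite{KS} conjectured that the zeros near the central point in
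a natural family of $L$-functions follow the small eigenangles of a classical
compact group. Iwaniec, Luo and Sarnak \cite{ILS} confirmed this for
holomorphic newforms, with restricted Fourier support, and their approach was
carried over to Hilbert modular forms in \cite{LM,HW}. These works use the
Petersson formula and reach supports beyond $(-1,1)$, in families with
prescribed weight and level. Shin and Templier \cite{ST} treat general
reductive groups by the Arthur trace formula, for small supports.

In the universal family the weight, the level and the components at the
non-split places all vary together. This family was counted in \cite{Les20},
and its one-level density was computed in \cite{Les21}. The support $2/3$
found there is also the one recorded in the recent table of \cite{LS}.

\subsection{The type of symmetry through fixed points}

The explicit formula reduces the problem to averages of Hecke eigenvalues. In
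\cite{Les21} these are estimated by expanding the trace formula over conjugacy
classes. One then has to bound the number of classes, the volumes of their
centralizers, and local orbital integrals of three kinds. That proof also uses
the counting law of \cite{Les20} with its remainder, the Blomer--Brumley bound
\cite{BB}, and Poisson summation to remove the characters.

We leave the geometric side as a sum over rational elements. Two observations
then suffice.
\begin{itemize}
\item[(i)] The test function selecting a level can be built from numbers of
fixed points on projective lines. At a given $\gamma\neq1$, its sum over all
levels is an Euler product, which Hensel's lemma compares with
$\zeta_F(s)^2$.
\item[(ii)] Since $B$ is definite, each coset of a maximal compact subgroup
holds a bounded number of rational elements. So the number of $\gamma$ to
consider is essentially the degree of the Hecke operator.
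\end{itemize}
The outcome is a single estimate, Proposition~\ref{prop:trace}. It handles all
prime powers at once and also gives the lower bound for $|\cA(Q)|$. The
results we quote are the explicit formula, the Jacquet--Langlands
correspondence, local newform theory, the trace formula for a compact quotient
and the prime ideal theorem. No result of \cite{Les20,Les21} is used.

\medskip
\noindent\textit{Remarks.}
\begin{itemize}
\item[(i)] Several ingredients have earlier sources. The decomposition of the
family and the newform sieve are those of \cite{Les20,Les21,BM}.
Lemma~\ref{lem:nonsplit} is a form of the Plancherel computation of conductor
zeta functions in \cite{BM,Les20}. Permutation characters and fixed point
counts are familiar in limit multiplicity problems \cite{FL,Fra,Bin}, and in
the Eichler--Selberg formula as used by Serre \cite{Ser}. Observation (ii) is
the trivial bound for the trace of one of Eichler's Brandt matrices
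\cite{Eic}. The point of this article is that these ingredients are enough
once the sum over levels is taken first.
\item[(ii)] The densities of $\mathrm O$, $\mathrm{SO(even)}$ and
$\mathrm{SO(odd)}$ agree on test functions with Fourier support in $(-1,1)$.
Like the theorem of \cite{Les21}, Theorem~\ref{thm:main} does not separate
them.
\end{itemize}

\subsection{Organization of this article}

Section~\ref{sec:ground} collects the standard facts we need.
Section~\ref{sec:decomp} splits the family and proves two local lemmas. The
trace estimate is established in Section~\ref{sec:trace}.
Theorem~\ref{thm:main} follows in Section~\ref{sec:primes}, and
Corollary~\ref{coro:vanishing} in Section~\ref{sec:vanishing}.

\section{Groundwork}\label{sec:ground}

The letters $\p$ and $\fl$ denote prime ideals of $F$. Implied constants may
depend on $F$, $B$, $\phi$ and $\eps$, and on nothing else.

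\subsection{Groups and measures}

Let $R$ be the set of places where $B$ does not split. It contains the real
places, and $G_R=\prod_{v\in R}G_v$ is compact. For $\fl\notin R$, use a
maximal order of $B$ to identify $G_\fl$ with $\PGL_2(F_\fl)$, and put
$K_\fl=\PGL_2(\cO_\fl)$. The groups $G_R$ and $K_\fl$ are given volume one.
The subgroup
\[
K=G_R\times\prod_{\fl\notin R}K_\fl
\]
is compact and open in $G(\A)$, and $G(F)$ is discrete and cocompact. Hence
the class set $X=G(F)\backslash G(\A)/K$ is finite. The group
$x^{-1}G(F)x\cap K$ is finite and its order depends only on the class of $x$
in $X$, so
\begin{equation}\label{eq:units}
|x^{-1}G(F)x\cap K|\ll1\qquad(x\in G(\A)).
\end{equation}
We write $V$ for the volume of $G(F)\backslash G(\A)$.

\subsection{Conductors and $L$-functions}\label{sec:facts}

For any prime $\fl$ and $r\geqslant0$, let
$K_0(\fl^r)\subseteq\PGL_2(\cO_\fl)$ be the image of the matrices that are
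upper triangular modulo $\fl^r$. Its index is
$|\Proj^1(\cO/\fl^r)|\leqslant2N\fl^r$. By Casselman \cite{Cas}, an
irreducible admissible representation $\tau$ of $\PGL_2(F_\fl)$ of infinite
dimension, with conductor exponent $\ff(\tau)$, satisfies
\begin{equation}\label{eq:casselman}
\dim\tau^{K_0(\fl^r)}=\max(r-\ff(\tau)+1,0).
\end{equation}
Its conductor is $c(\tau)=N\fl^{\ff(\tau)}$.

We use the Jacquet--Langlands correspondence in the following form; see
\cite[\S\S14--16]{JL} and \cite[\S8]{GJ}, and also \cite{Rog,DKV} for formal
degrees.
\begin{itemize}
\item For $v\in R$ there is a bijection $\JL$ from the dual $\widehat G_v$ to
the square-integrable representations of $\PGL_2(F_v)$. The formal degree of
$\JL(\sigma)$ is $\kappa_v\dim\sigma$, with $\kappa_v>0$ independent of
$\sigma$. At a real place, the representation of dimension $k-1$, for
$k\geqslant2$ even, goes to the discrete series of weight $k$.
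\item The space $L^2(G(F)\backslash G(\A))$ is the direct sum, without
multiplicity, of the members of $\cA(G)$ and of characters. Each
$\pi\in\cA(G)$ transfers to a cuspidal representation of $\PGL_2(\A)$, with
components $\JL(\pi_v)$ for $v\in R$ and $\pi_v$ for $v\notin R$. In
particular $\pi_v$ has infinite dimension for $v\notin R$.
\end{itemize}

Conductors and $L$-functions are those of the transfer. Let $\fc(\pi)$ be the
conductor ideal; every finite place of $R$ divides it. A real place of weight
$k$ has the two gamma parameters $(k\pm1)/2$ and the conductor $(k+1)(k+3)/4$.
If $\mu_1,\dots,\mu_{2d}$ are all the gamma parameters of $\pi$, then
\[
c(\pi)=N\fc(\pi)\prod_j(1+\mu_j)>3 .
\]
The finite part of the $L$-function is
\[
L(s,\pi)=\prod_\p(1-\alpha_\p N\p^{-s})^{-1}(1-\beta_\p N\p^{-s})^{-1},
\qquad\text{and we put}\quad a_\pi(\p,\nu)=\alpha_\p^\nu+\beta_\p^\nu .
\]
If $\p\nmid\fc(\pi)$, then $\alpha_\p\beta_\p=1$. If $\p\mid\fc(\pi)$, the
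local factor is $1$, except for the two unramified twists of the Steinberg
representation, where it is $(1\pm N\p^{-s-1/2})^{-1}$; see \cite[\S3]{JL}.
Thus
\begin{equation}\label{eq:ramified}
|a_\pi(\p,\nu)|\leqslant N\p^{-\nu/2}\qquad\text{for }\p\mid\fc(\pi).
\end{equation}

\subsection{Zeros and primes}

Write $\cL=\log c(\pi)>1$ and
\[
w_\pi(\p,\nu)=\frac{2\log N\p}{\cL\,N\p^{\nu/2}}\,
\widehat\phi\left(\frac{\nu\log N\p}{\cL}\right).
\]
The function $L(s,\pi)$ is self-dual and entire, with conductor
$D_F^2N\fc(\pi)$, where $D_F$ is the discriminant of $F$. With
$\psi=\Gamma'/\Gamma$, the explicit formula \cite[Theorem 5.12]{IK} reads
\begin{multline*}
D(\pi,\phi)=\frac1\cL\int_\R\phi(x)\left(\log\frac{D_F^2N\fc(\pi)}{\pi^{2d}}
+\sum_j\mathrm{Re}\,\psi\Big(\frac14+\frac{\mu_j}2+\frac{\pi ix}{\cL}\Big)\right)\dd x\\
-\sum_\p\sum_{\nu\geqslant1}w_\pi(\p,\nu)a_\pi(\p,\nu).
\end{multline*}
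Since $\psi(z)=\log z+O(1)$ for $\mathrm{Re}\,z\geqslant1/2$, the $j$-th
summand is $\log(1+\mu_j)+O(\log(2+|x|))$. Therefore
\begin{equation}\label{eq:explicit}
D(\pi,\phi)=\widehat\phi(0)-\sum_\p\sum_{\nu\geqslant1}
w_\pi(\p,\nu)a_\pi(\p,\nu)+O(1/\cL).
\end{equation}

\section{Decomposition of the family}\label{sec:decomp}

\subsection{Harmonic subfamilies}

From now on $\q$ is an integral ideal prime to $R$, and
$\sigma\in\widehat G_R$ has conductor $c(\sigma)=\prod_{v\in R}c(\sigma_v)$.
Let $\cA(\q,\sigma)$ be the set of $\pi\in\cA(G)$ with $\pi_R\simeq\sigma$
whose conductor away from $R$ is $\q$. On this set $c(\pi)=c(\sigma)N\q$ is
constant, and
\[
\cA(Q)=\bigsqcup_{c(\sigma)N\q\leqslant Q}\cA(\q,\sigma).
\]
The next two lemmas control the sums over $\sigma$ and over $\q$.

\subsection{The non-split places}

\begin{lemma}\label{lem:nonsplit}
The series $\sum_{\sigma\in\widehat G_R}(\dim\sigma)\,c(\sigma)^{-s}$
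converges for $s>1$.
\end{lemma}

\begin{proof}
The series is a finite product over the places of $R$. A real place gives
$\sum_k(k-1)\big((k+1)(k+3)/4\big)^{-s}$, which converges.

Let $\fl\in R$ be finite and put $K_0=K_0(\fl^r)$. For each
$\sigma\in\widehat G_\fl$ of conductor $N\fl^r$, choose a unit vector $u$ of
$\tau=\JL(\sigma)$ fixed by $K_0$. By Schur orthogonality, the functions
$(\kappa_\fl\dim\sigma)^{1/2}\langle\tau(g)u,u\rangle$ are orthonormal in
$L^2(\PGL_2(F_\fl))$. Their inner products with $\one_{K_0}$ are
$(\kappa_\fl\dim\sigma)^{1/2}\vol K_0$. Bessel's inequality gives
\[
\kappa_\fl\sum_{c(\sigma)=N\fl^r}\dim\sigma\leqslant(\vol K_0)^{-1}\ll N\fl^r,
\]
and $\sum_rN\fl^{r(1-s)}$ converges.
\end{proof}

\subsection{Newforms and fixed points}

Let $\fl\notin R$. For $g\in K_\fl$ and $r\geqslant0$, let $\Fix_r(g)$ be the
number of fixed points of $g$ on $\Proj^1(\cO/\fl^r)$. Extend $\Fix_r$ by zero
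to $G_\fl$, so that $\Fix_0=\one_{K_\fl}$, and put $\Fix_r=0$ for $r<0$.
Define
\[
\theta_{\fl,r}=\Fix_r-2\Fix_{r-1}+\Fix_{r-2}.
\]
In terms of the reduced trace and norm, put
\[
\Delta(g)=\frac{(\tr g)^2}{\nr g}-4 .
\]
This is a well-defined class function on $G(F)$ and on each $G_v$.

\begin{lemma}\label{lem:split}
\begin{itemize}
\item[(i)] If $\tau$ is an irreducible admissible representation of $G_\fl$ of
infinite dimension, then $\tr\tau(\theta_{\fl,r})=\one_{\ff(\tau)=r}$. If
$\tau$ is a character, then $|\tr\tau(\theta_{\fl,r})|\leqslant1$, and this
trace vanishes unless $\tau$ is trivial on $K_\fl$.
\item[(ii)] For $g\in K_\fl$ and $s>1$,
\[
\sum_{r\geqslant0}\frac{|\theta_{\fl,r}(g)|}{N\fl^{rs}}\leqslant
\begin{cases}
(1+N\fl^{-s})^2&\text{if $\Delta(g)$ is a unit at $\fl$,}\\
C_s:=8/(1-2^{1-s})&\text{in all cases.}
\end{cases}
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\Fix_r$ is the sum of the characteristic functions of the
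stabilizers of the points of $\Proj^1(\cO/\fl^r)$. Each stabilizer is
conjugate to $K_0(\fl^r)$ and has volume $|\Proj^1(\cO/\fl^r)|^{-1}$. Hence
$\tr\tau(\Fix_r)=\dim\tau^{K_0(\fl^r)}$. The second difference of
\eqref{eq:casselman} is $\one_{\ff(\tau)=r}$. A character factors through the
determinant, so it is trivial on $K_0(\fl^r)$ exactly when it is trivial on
$K_\fl$. In that case the second differences are $1,-1,0,0,\dots$, and
otherwise they all vanish.

(ii) The general bound follows from $|\theta_{\fl,r}|\leqslant8N\fl^r$. Now
represent $g$ by
$\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\GL_2(\cO_\fl)$.
Its fixed points are the zeros of the form $cx^2+(e-a)xy-by^2$, whose
discriminant is $(ae-bc)\Delta(g)$. If this is a unit, the form has
$n\in\{0,2\}$ zeros modulo $\fl$, all simple. By Hensel's lemma,
$\Fix_r(g)=n$ for every $r\geqslant1$. The sequence $\theta_{\fl,r}(g)$ is
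then $1,\ n-2,\ 1-n,\ 0,\ 0,\dots$, which is bounded termwise by
$1,2,1,0,0,\dots$.
\end{proof}

\section{Trace formula}\label{sec:trace}

\subsection{The main estimate}

Fix $\p\notin R$ and $\nu\geqslant0$. Let $\Omega_\nu\subset G_\p$ be the
image of the integral matrices whose determinant has valuation at most $\nu$.
For $\q$ prime to $\p$, put
\[
\theta_\q(g)=\prod_{\fl\notin R\cup\{\p\}}\theta_{\fl,v_\fl(\q)}(g_\fl),
\qquad g\in G(\A).
\]

\begin{prop}\label{prop:trace}
Let $h$ be a bi-$K_\p$-invariant function supported in $\Omega_\nu$. For
$\eps>0$ and $Q\geqslant1$,
\[
\sum_{\substack{c(\sigma)N\q\leqslant Q\\ \p\nmid\q}}
\bigg|\sum_{\pi\in\cA(\q,\sigma)}\tr\pi_\p(h)
-V(\dim\sigma)\,\theta_\q(1)h(1)\bigg|
\ll Q^{1+\eps}N\p^{\eps\nu}\|h\|_1 .
\]
\end{prop}

The sum over levels is handled by the following lemma.

\begin{lemma}\label{lem:levels}
Let $g\in G(\A)$ be conjugate to some $\gamma\in G(F)$ with $\gamma\neq1$.
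Suppose that $g_\p\in\Omega_\nu$ and that $g_\fl\in K_\fl$ for all
$\fl\notin R\cup\{\p\}$. Then
\[
\sum_{\p\nmid\q}\frac{|\theta_\q(g)|}{N\q^{1+\eps}}\ll N\p^{\eps\nu}.
\]
\end{lemma}

\begin{proof}
Lift $\gamma$ to $B^\times$ and put $\Delta=\Delta(\gamma)\in F$. We have
$(2\gamma-\tr\gamma)^2=\Delta\nr\gamma$. As $B$ is a division algebra and
$\gamma$ is not central, $\Delta\neq0$. We bound $\Delta$ at each place.
\begin{itemize}
\item At a real place, definiteness gives $-4\leqslant\Delta\leqslant0$.
\item At a finite place of $R$, the element $\gamma^2/\nr\gamma$ has reduced
norm one, so it lies in the local maximal order. Its trace $\Delta+2$ is
therefore integral.
\item At $\fl\notin R\cup\{\p\}$, the number $\Delta=\Delta(g_\fl)$ is
integral. At $\p$, its valuation is at least $-\nu$.
\end{itemize}
So $\fa=\Delta\p^\nu$ is a nonzero integral ideal with
$N\fa\leqslant4^dN\p^\nu$. The sum to be estimated is an Euler product. By
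Lemma~\ref{lem:split}(ii), it is at most
\[
\zeta_F(1+\eps)^2\prod_{\fl\mid\fa}C_{1+\eps}\ll N\fa^\eps,
\]
because $C_{1+\eps}\leqslant N\fl^\eps$ for all but finitely many $\fl$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
For smooth compactly supported $f$ on $G(\A)$, the trace formula for a compact
quotient \cite[\S1]{Art} states that
\begin{equation}\label{eq:tf}
\sum_{\pi\subset L^2(G(F)\backslash G(\A))}\tr\pi(f)
=Vf(1)+\int_{G(F)\backslash G(\A)}
\sum_{\substack{\gamma\in G(F)\\ \gamma\neq1}}f(x^{-1}\gamma x)\dd x ,
\end{equation}
and the left side converges absolutely. Apply it to
\[
f_{\q,\sigma}(g)=\overline{\tr\sigma(g_R)}\;\theta_\q(g)\,h(g_\p).
\]
By orthogonality of characters on $G_R$ and Lemma~\ref{lem:split}(i), the
members of $\cA(G)$ contribute $\sum_{\pi\in\cA(\q,\sigma)}\tr\pi_\p(h)$. The
identity contributes $V(\dim\sigma)\theta_\q(1)h(1)$. Call the difference of
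these two quantities $E(\q,\sigma)$.

A character of $G(\A)$ contributes at most $\|h\|_1$ in absolute value, and
contributes only if its restriction to $K$ is $\sigma\otimes1$. The quotient
of two such automorphic characters is a function on $X$. Distinct characters
are linearly independent, so there are at most $|X|$ of them. Hence
\begin{equation}\label{eq:E}
|E(\q,\sigma)|\leqslant|X|\,\|h\|_1+(\dim\sigma)\int_{G(F)\backslash G(\A)}
\sum_{\gamma\neq1}|\theta_\q(x^{-1}\gamma x)|\,H(x^{-1}\gamma x)\dd x,
\end{equation}
where $H(g)=|h(g_\p)|\prod_{\fl\notin R\cup\{\p\}}\one_{K_\fl}(g_\fl)$.

The function $H$ is constant on the cosets $yK$, and its values on these
cosets add up to $\|h\|_1$. By \eqref{eq:units}, each coset contains $O(1)$
elements of $x^{-1}G(F)x$. So, uniformly in $x$,
\begin{equation}\label{eq:count}
\sum_{\gamma\in G(F)}H(x^{-1}\gamma x)\ll\|h\|_1 .
\end{equation}
Divide \eqref{eq:E} by $(c(\sigma)N\q)^{1+\eps}$. Sum first over $\q$ using
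Lemma~\ref{lem:levels}, then over $\gamma$ using \eqref{eq:count}, and finally
over $\sigma$ using Lemma~\ref{lem:nonsplit}. This gives
\[
\sum_{\sigma}\sum_{\p\nmid\q}\frac{|E(\q,\sigma)|}{(c(\sigma)N\q)^{1+\eps}}
\ll N\p^{\eps\nu}\|h\|_1 .
\]
The proposition follows by keeping the terms with $c(\sigma)N\q\leqslant Q$.
\end{proof}

\subsection{Size of the family}

\begin{coro}\label{coro:size}
The set $\cA(Q)$ is finite, and $|\cA(Q)|\gg Q^2/\log Q$ for large $Q$.
\end{coro}

\begin{proof}
Take $\nu=0$ and $h=\one_{K_\p}$. If $\p\nmid\q$, each member of
$\cA(\q,\sigma)$ contributes $1$ to \eqref{eq:tf}, so this set is finite. By
Lemma~\ref{lem:nonsplit}, only finitely many pairs satisfy
$c(\sigma)N\q\leqslant Q$.

Now fix $\p$. In Proposition~\ref{prop:trace}, keep only the trivial
representation $\sigma_0$ and the prime ideals $\q$, for which
$\theta_\q(1)=N\q-1$. By the prime ideal theorem,
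\[
|\cA(Q)|\geqslant V\sum_{\substack{\q\notin R\cup\{\p\}\text{ prime}\\
N\q\leqslant Q/c(\sigma_0)}}(N\q-1)-O(Q^{3/2})\gg\frac{Q^2}{\log Q}.\qedhere
\]
\end{proof}

\section{Contributions of the prime powers}\label{sec:primes}

We now prove Theorem~\ref{thm:main}. Choose $T\in(0,1)$ such that
$\widehat\phi$ is supported in $[-T,T]$. In this section $q$ stands for $N\p$.

\subsection{Hecke operators}

For $\p\notin R$ and $\nu\geqslant0$, consider the image in $G_\p$ of the
integral matrices whose determinant has valuation $\nu$. It consists of
$1+q+\dots+q^\nu$ cosets of $K_\p$, and it contains the identity exactly when
$\nu$ is even. Let $t_\nu$ be its characteristic function multiplied by
$q^{-\nu/2}$, and put $t_{-1}=0$. If $\pi_\p$ is unramified, then
$\tr\pi_\p(t_\nu)=\sum_{i+j=\nu}\alpha_\p^i\beta_\p^j$; see
\cite[\S4.6]{Bum}. Thus $t_\nu-t_{\nu-2}$ has trace $a_\pi(\p,\nu)$ for
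$\nu\geqslant1$. Its value at the identity is
\[
m(\p,\nu)=\begin{cases}(1-q)q^{-\nu/2}&\text{for $\nu$ even,}\\
0&\text{for $\nu$ odd.}\end{cases}
\]
The function $h_{\p,\nu}=t_\nu-t_{\nu-2}-m(\p,\nu)t_0$ is therefore supported
in $\Omega_\nu$ and satisfies
\begin{equation}\label{eq:h}
h_{\p,\nu}(1)=0,\qquad\|h_{\p,\nu}\|_1\ll q^{\nu/2},\qquad
\tr\pi_\p(h_{\p,\nu})=a_\pi(\p,\nu)-m(\p,\nu)\quad\text{if }\p\nmid\fc(\pi).
\end{equation}

Define $m(\p,\nu)$ by the same formula for $\p\in R$. Writing
$a_\pi=m+(a_\pi-m)$ in \eqref{eq:explicit}, we obtain
\begin{equation}\label{eq:three}
D(\pi,\phi)=\widehat\phi(0)+M(\pi)-P^{\mathrm r}(\pi)-P^{\mathrm{ur}}(\pi)
+O(1/\cL).
\end{equation}
Here $M(\pi)=-\sum_{\p,\nu}w_\pi(\p,\nu)m(\p,\nu)$, while $P^{\mathrm r}(\pi)$
and $P^{\mathrm{ur}}(\pi)$ are the sums of $w_\pi\cdot(a_\pi-m)$ over
$\p\mid\fc(\pi)$ and over $\p\nmid\fc(\pi)$ respectively.

\subsection{Main term}

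The terms with $\nu\geqslant4$ contribute $O(1/\cL)$ to $M(\pi)$. Mertens'
estimate $\sum_{N\p\leqslant y}(\log N\p)/N\p=\log y+O(1)$ and partial
summation give
\begin{equation}\label{eq:main}
M(\pi)=\frac2\cL\sum_\p\frac{\log q}{q}\,
\widehat\phi\Big(\frac{2\log q}{\cL}\Big)+O\Big(\frac1\cL\Big)
=\int_0^\infty\widehat\phi(y)\dd y+O\Big(\frac1\cL\Big).
\end{equation}
Since $\phi$ is even, the integral equals $\frac12\phi(0)$.

\subsection{Ramified primes}

For $\p\mid\fc(\pi)$, the bound \eqref{eq:ramified} gives
$\sum_{\nu\geqslant1}|a_\pi(\p,\nu)-m(\p,\nu)|\,q^{-\nu/2}\ll1/q$. Separating
the primes with $q\leqslant\cL$ from the others, we get
\begin{equation}\label{eq:ram}
P^{\mathrm r}(\pi)\ll\frac1\cL\sum_{\p\mid\fc(\pi)}\frac{\log q}{q}
\leqslant\frac1\cL\bigg(\sum_{q\leqslant\cL}\frac{\log q}{q}
+\frac{\log N\fc(\pi)}{\cL}\bigg)\ll\frac{\log2\cL}{\cL}.
\end{equation}

\subsection{Unramified primes}

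The weight $w_\pi(\p,\nu)$ is constant on each $\cA(\q,\sigma)$ and is
$O(q^{-\nu/2}\log q)$. For $\pi\in\cA(Q)$ it vanishes unless
$q^\nu\leqslant Q^T$. By \eqref{eq:h} and Proposition~\ref{prop:trace},
\begin{align}
\sum_{\pi\in\cA(Q)}P^{\mathrm{ur}}(\pi)
&\ll\sum_{\substack{\p\notin R,\ \nu\geqslant1\\ q^\nu\leqslant Q^T}}
\frac{\log q}{q^{\nu/2}}
\sum_{\substack{c(\sigma)N\q\leqslant Q\\ \p\nmid\q}}
\bigg|\sum_{\pi\in\cA(\q,\sigma)}\tr\pi_\p(h_{\p,\nu})\bigg|\notag\\
&\ll Q^{1+\eps}\sum_{q^\nu\leqslant Q^T}q^{\eps\nu}\log q
\ \ll\ Q^{1+T+2\eps}.\label{eq:unram}
\end{align}

Take $\eps=(1-T)/3$. By Corollary~\ref{coro:size}, the bound \eqref{eq:unram}
is then $o(|\cA(Q)|)$. The remaining errors in \eqref{eq:three},
\eqref{eq:main} and \eqref{eq:ram} are bounded, and they tend to zero as
$c(\pi)\to\infty$. Their average over $\cA(Q)$ also tends to zero, since only
finitely many $\pi$ have conductor below a given bound and
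$|\cA(Q)|\to\infty$. Averaging \eqref{eq:three} completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Vanishing at the central point}\label{sec:vanishing}

Corollary~\ref{coro:vanishing} follows by the positivity argument of
\cite{ILS}. Let $g$ be a real, even, smooth function with compact support in
$(-1/2,1/2)$ and integral $1$, and put $\phi=\widehat g^{\,2}$. Then
$\phi\geqslant0$ on $\R$, $\phi(0)=1$, and $\widehat\phi=g*g$ is supported in
$(-1,1)$. Under the Riemann hypothesis, the order of $L(s,\pi)$ at $1/2$ is at
most $D(\pi,\phi)$. Theorem~\ref{thm:main} gives
\[
\limsup_{Q\to\infty}\sum_{m\geqslant1}m\,p_m(Q)
\leqslant\int_\R g(y)^2\dd y+\frac12 .
\]
Letting $g$ tend to $\one_{(-1/2,1/2)}$ in $L^2(\R)$ yields the bound
$3/2$.\qed

\end{document}
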